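\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Counting Proof of the Capacity Formula\\ for a Family of Sticky Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\boldmath
We give an elementary proof of Kova\v{c}evi\'c's theorem that the
Shannon and zero-error capacities coincide for \(q\)-ary sticky
channels whose repetition law is supported on
\(1+d\mathbb Z_{\geq0}\) and satisfies a domination condition with a
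sufficiently large constant. The proof compares each codeword with the
word obtained by reducing its run lengths modulo \(d\), and then counts
the reduced words. It uses no entropy, mutual information, or
relative-entropy duality, and it also gives a strong converse. The
sharp threshold for the weighted Fuss--Catalan laws is recovered by a
direct coding argument.
\end{abstract}

\section{Introduction}

\IEEEPARstart{F}{ew} channels with synchronization errors have a
capacity that is known in closed form
\cite{Mitzenmacher2009,CheraghchiRibeiro2021}. This is so even for
\emph{sticky channels}, which write every input symbol a random,
positive number of times and therefore alter nothing but the lengths
of the runs.

The usual approach to these channels has two stages. First, following
Mitzenmacher \cite{Mitzenmacher2008}, one passes to a memoryless
channel on run lengths and its capacity per unit cost. That quantity is
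then bounded, numerically or by the relative-entropy duality of
Cheraghchi \cite{Cheraghchi2019} and Cheraghchi and Ribeiro
\cite{CheraghchiRibeiro2019}. Zero-error questions have instead been
treated combinatorially \cite{Jain2017,Kovacevic2019}. Using duality,
Kova\v{c}evi\'c \cite{Kovacevic2026} recently found a family of
repetition laws for which a zero-error code attains the Shannon
capacity. Bouette, Pearson, Con, and Ribeiro \cite{Bouette2026}
independently found the same phenomenon in a different model, where
the noise is added to each run.

The result of \cite{Kovacevic2026} is the following. Let \(K\) be the
number of copies made of a symbol, and let \(W_\ell\) be the law of the
output length of a run of length \(\ell\). For integers \(q\geq2\) and
\(d\geq1\), define \(\lambda>0\) by
\begin{equation}
    (q-1)\sum_{r=1}^{d}\lambda^{-r}=1.
    \label{eq:lambda}
\end{equation}
Suppose that
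\begin{equation}
    \supp(K)\subseteq1+d\mathbb Z_{\geq0}
    \label{eq:support}
\end{equation}
and that
\begin{equation}
    W_\ell(s)\geq\gamma W_{\ell+d}(s)
    \qquad\forall \ell,s\geq1.
    \label{eq:domination}
\end{equation}
If \(\gamma\geq\lambda^{-d}\), then the Shannon capacity \(C_q\) and
the zero-error capacity \(C_{0,q}\) both equal \(\log_2\lambda\). For
the weighted Fuss--Catalan laws the threshold \(\lambda^{-d}\) is sharp.

In this paper, we prove both statements in full
\cite[Thms.~3 and~9]{Kovacevic2026}, including the upper bound for
\(\gamma<\lambda^{-d}\), without either of the two stages above. There
are about \(\lambda^{j}\) words of length \(j\) with no run longer than
\(d\). By \eqref{eq:domination}, the codewords of length \(n\) that
reduce to one such word account for at most \(\gamma^{-(n-j)/d}\)
correctly decoded messages in expectation. Summing over \(j\) is the
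whole converse. This replaces the decomposition of mutual information
over runs, the dual distribution, and Fano's inequality in
\cite{Kovacevic2026}, which contains the only earlier proof known to
us. For sharpness, a union bound replaces the capacity-per-unit-cost
theorem and the perturbation analysis of mutual information.

Several ingredients are borrowed. The reduced words, the iteration of
\eqref{eq:domination}, and the zero-error argument come from
\cite{Kovacevic2026}, which builds on \cite{Kovacevic2019}; see also
\cite{Jain2017}. Our converse is an instance of the standard bound
\(N(1-\epsilon)\leq\sum_y\max_xP(y|x)\) for a code of size \(N\) and
error probability \(\epsilon\), which Morozov and Duman
\cite[Prop.~1]{MorozovDuman2025} apply to deletion and insertion
channels. The observation made here is that, on whole words, this
bound already gives the exact capacity. Below the threshold we keep the
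idea from \cite{Kovacevic2026} of adding a few runs of length \(d+1\).
We place them by pulse-position modulation, as in Verd\'u
\cite{Verdu1990}, and decode by testing which codewords could have
produced the output, as in Forney \cite{Forney1968}. No result from
these papers is assumed below.

\section{Operational Model and Reduced Words}
\label{sec:model}

Let \(\A\) be an alphabet with \(q\) letters and let \(K\) be a
positive integer-valued random variable; no moment condition is
imposed. The channel replaces the symbols of its input by
\(K_1,K_2,\ldots\) copies of themselves, the \(K_i\) being independent
and distributed as \(K\). Thus \(W_\ell\) is the law of
\(K_1+\cdots+K_\ell\). An input with runs
\(x=a_1^{\ell_1}\cdots a_m^{\ell_m}\), \(a_i\neq a_{i+1}\), can only
produce outputs \(y=a_1^{s_1}\cdots a_m^{s_m}\), and
\begin{equation}
    P(y|x)=\prod_{i=1}^{m}W_{\ell_i}(s_i).
    \label{eq:channel}
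\end{equation}

An \((n,N,\epsilon)\) code is a list \(x_1,\ldots,x_N\in\A^n\) together
with disjoint decoding sets \(D_1,\ldots,D_N\) such that
\begin{equation}
    \sum_{i=1}^{N}P(D_i|x_i)\geq N(1-\epsilon).
    \label{eq:code}
\end{equation}
The capacity \(C_q\) is the supremum of \(\liminf\frac1n\log_2N\) over
sequences of codes with \(n\to\infty\) and \(\epsilon\to0\). We write
\(M_0(n)\) for the largest \(N\) possible with \(\epsilon=0\), and
\(C_{0,q}=\limsup\frac1n\log_2M_0(n)\). These are the definitions used
in \cite{Kovacevic2026}.

Call a word \emph{reduced} if none of its runs is longer than \(d\),
and let \(\U_n\) be the set of reduced words of length \(n\). An
\emph{extension} of a word is obtained by adding a nonnegative multiple
of \(d\) to each run length. Every word \(x\) is an extension of
exactly one reduced word, denoted \(\bar x\). Under \eqref{eq:support},
the output \(Y\) is an extension of the input \(x\), so
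\begin{equation}
    \bar Y=\bar x.
    \label{eq:invariant}
\end{equation}

The left side of \eqref{eq:lambda} decreases in \(\lambda\), is at
least \(1\) at \(\lambda=1\), and equals \(1-q^{-d}\) at \(\lambda=q\).
Hence \(1\leq\lambda<q\).

\begin{lemma}[Number of reduced words]
\label{lem:count}
For every \(n\geq1\),
\begin{equation}
    \lambda^n\leq|\U_n|\leq q^d\lambda^n.
\end{equation}
\end{lemma}

\begin{IEEEproof}
For \(n\leq d\) this holds because \(|\U_n|=q^n\). For \(n>d\),
removing the last run gives
\(|\U_n|=(q-1)\sum_{r=1}^{d}|\U_{n-r}|\). By \eqref{eq:lambda}, the
sequence \(\lambda^n\) obeys the same recurrence, so both bounds follow
by induction.
\end{IEEEproof}

\section{Zero-Error Capacity and the Domination Criterion}
\label{sec:criterion}

\begin{theorem}[Domination criterion]
\label{thm:domination}
Assume \eqref{eq:support}, and assume \eqref{eq:domination} for some
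\(\gamma\in(0,1]\). Put \(\theta=\gamma^{-1/d}\). Then every
\((n,N,\epsilon)\) code satisfies
\begin{equation}
    N(1-\epsilon)\leq q^d\,n\,\max\{\lambda,\theta\}^n,
    \label{eq:finite}
\end{equation}
and
\begin{equation}
    \log_2\lambda=C_{0,q}\leq C_q
    \leq\log_2\min\bigl\{q,\max\{\lambda,\theta\}\bigr\}.
    \label{eq:bounds}
\end{equation}
In particular, \(C_q=C_{0,q}=\log_2\lambda\) when
\(\gamma\geq\lambda^{-d}\).
\end{theorem}

\begin{IEEEproof}
Let \(z\) be an extension of \(x\). Applying \eqref{eq:domination} in
\eqref{eq:channel} once for every \(d\) added symbols gives
\begin{equation}
    P(y|z)\leq\theta^{|z|-|x|}P(y|x)\qquad\forall y.
    \label{eq:key}
\end{equation}

By \eqref{eq:invariant}, \(\U_n\) is a zero-error code. On the other
hand, two words with the same reduction have a common extension, and by
\eqref{eq:key} any output of that extension is a possible output of
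both. The words of a zero-error code therefore have distinct
reductions. By Lemma~\ref{lem:count},
\begin{equation}
    \lambda^n\leq M_0(n)\leq\sum_{j=1}^{n}|\U_j|\leq q^d n\lambda^n,
\end{equation}
so \(\log_2\lambda=C_{0,q}\leq C_q\).

Now take any \((n,N,\epsilon)\) code. Group its codewords by their
reductions and apply \eqref{eq:key} to \eqref{eq:code}:
\begin{align}
    N(1-\epsilon)
    &\leq\sum_{j=1}^{n}\sum_{u\in\U_j}\theta^{n-j}
      \sum_{i:\,\bar x_i=u}P(D_i|u)\nonumber\\
    &\leq q^d\sum_{j=1}^{n}\theta^{n-j}\lambda^j.
    \label{eq:sum}
\end{align}
The second line uses Lemma~\ref{lem:count} and the fact that the
innermost sum is at most \(1\), the sets \(D_i\) being disjoint. This
proves \eqref{eq:finite}. Grouping only identical codewords gives the
trivial bound \(N(1-\epsilon)\leq q^n\). Taking logarithms in these two
bounds and letting \(n\to\infty\) completes \eqref{eq:bounds}. Finally,
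\(\gamma\geq\lambda^{-d}\) means \(\theta\leq\lambda\).
\end{IEEEproof}

\begin{remark}[Strong converse]
Let \(\gamma\geq\lambda^{-d}\). By \eqref{eq:finite}, a code of rate
\(R>\log_2\lambda\) is decoded correctly with probability at most
\(q^dn2^{-n(R-\log_2\lambda)}\). For fixed \(\epsilon<1\), the largest
code has \(\log_2N=n\log_2\lambda+O(\log n)\). If
\(\gamma>\lambda^{-d}\), summing the geometric series in \eqref{eq:sum}
gives \(N(1-\epsilon)\leq q^d\lambda^n/(1-\theta/\lambda)\). In that
case, tolerating errors gains only a bounded number of bits over the
zero-error code \(\U_n\), whatever the blocklength.
\end{remark}

\section{Sharp Capacity for the Fuss--Catalan Family}
\label{sec:fuss}

For \(0<\beta\leq\frac1{d+1}\), the weighted Fuss--Catalan law is given
by
\begin{equation}
    \Prb(K=dk+1)
    =\frac{1}{dk+1}\binom{(d+1)k}{k}(1-\beta)^{dk+1}\beta^k
    \label{eq:pmf}
\end{equation}
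for \(k\geq0\). As in \cite{Kovacevic2026}, we view \(K\) as the number
of leaves of a random tree in which each vertex independently has
\(d+1\) children with probability \(\beta\) and none otherwise. This
rests on two textbook facts. The tree is almost surely finite, because
the offspring number is nonconstant with mean at most \(1\)
\cite{AthreyaNey1972}. There are
\(\frac{1}{dk+1}\binom{(d+1)k}{k}\) such ordered trees with \(k\)
internal vertices \cite{FlajoletSedgewick2009}, each having \(dk+1\)
leaves and probability \((1-\beta)^{dk+1}\beta^k\).

\begin{theorem}
\label{thm:fuss}
For the law \eqref{eq:pmf} with \(0<\beta\leq\frac1{d+1}\), the
relations \eqref{eq:bounds} hold with \(\theta=\beta^{-1/d}\), and
\begin{equation}
    C_q=\log_2\lambda
    \quad\Longleftrightarrow\quad
    \beta\geq\lambda^{-d}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Splitting the tree at its root gives
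\(W_1=(1-\beta)\delta_1+\beta W_{d+1}\), where \(\delta_1\) is the unit
mass at \(1\). Thus \(W_1\geq\beta W_{d+1}\), and convolving both sides
\(\ell-1\) times with \(W_1\) gives \eqref{eq:domination} with
\(\gamma=\beta\). Theorem~\ref{thm:domination} now yields everything
except the implication from left to right. Since \(\Prb(K>1)=\beta\),
that implication is contained in the next proposition.
\end{IEEEproof}

\begin{proposition}[Improvement below the threshold]
\label{prop:sharp}
If a repetition law satisfies \eqref{eq:support} and
\(\beta:=\Prb(K>1)<\lambda^{-d}\), then \(C_q>\log_2\lambda\).
\end{proposition}

\begin{IEEEproof}
Fix positive integers \(M\) and \(c\) with
\begin{equation}
    b:=\beta+\frac1M<\lambda^{-d},
    \qquad
    \frac{c(q-1)}{\lambda}>M.
\end{equation}
Let \(k\) be large and \(m=ck\). We send a reduced word, and send
additional information by lengthening \(k\) of its \emph{unit runs},
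that is, runs of length one.

First we find enough reduced words with many unit runs. Draw \(m\)
independent lengths, each equal to \(r\in\{1,\ldots,d\}\) with
probability \((q-1)\lambda^{-r}\). By the law of large numbers, with
probability at least \(\frac12\) there are at least \(Mk\) ones among
them. Hence, for some \(n\in[m,dm]\), with probability at least
\(\frac1{2dm}\) there are at least \(Mk\) ones and the lengths sum to
\(n\). Each sequence with sum \(n\) has probability
\((q-1)^m\lambda^{-n}\) and lists the run lengths of at least
\((q-1)^m\) words. So the set \(\V\) of words in \(\U_n\) with at least
\(Mk\) unit runs satisfies
\begin{equation}
    |\V|\geq\frac{\lambda^n}{2dm}.
    \label{eq:V}
\end{equation}

For \(u\in\V\), divide the first \(Mk\) unit runs of \(u\) into \(k\)
consecutive groups of \(M\). A \emph{pattern}
\(\pi\in\{1,\ldots,M\}^k\) selects one run from each group. Let
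\(x(u,\pi)\) be the word of length \(n'=n+dk\) obtained by adding \(d\)
symbols to each selected run. When \(x(u,\pi)\) is sent, the receiver
learns \(u=\bar Y\). Say that a pattern \emph{fits} if every run it
selects has length greater than one in \(Y\). The transmitted pattern
always fits. An independent uniform pattern selects, in each group, the
lengthened run with probability \(1/M\). Otherwise it selects a unit
run, which the channel lengthens with probability \(\beta\). The groups
are independent, so this pattern fits with probability at most \(b^k\).

Draw \(L=\lceil b^{-k}/k\rceil\) independent uniform patterns
\(\pi_1,\ldots,\pi_L\). Encode the message \((u,t)\) as \(x(u,\pi_t)\),
and decode \(t\) as the first index whose pattern fits. By the union
bound, the expected error probability is at most
\((L-1)b^k\leq1/k\). Some choice of the patterns thus gives an
\((n',N,1/k)\) code with \(N=|\V|L\). By \eqref{eq:V},
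\begin{equation}
    \log_2N\geq n'\log_2\lambda
    +k\log_2\frac{1}{b\lambda^d}-\log_2(2dck^2).
\end{equation}
Since \(k\leq n'\leq d(c+1)k\) and \(b\lambda^d<1\), letting
\(k\to\infty\) gives
\begin{equation}
    C_q\geq\log_2\lambda
    +\frac{1}{d(c+1)}\log_2\frac{1}{b\lambda^d}
    >\log_2\lambda,
\end{equation}
as claimed.
\end{IEEEproof}

\begin{remark}[Origin of the threshold]
Spending \(d\) symbols on lengthening a run forgoes a factor
\(\lambda^d\) in the number of reduced words. In return, it multiplies
the number of decodable messages by at most \(1/\gamma\)
(Theorem~\ref{thm:domination}) and, if done sparingly, by nearly
\(1/\Prb(K>1)\) (Proposition~\ref{prop:sharp}). For the law
\eqref{eq:pmf}, both factors equal \(1/\beta\).
\end{remark}

\section{Conclusion}

The capacity formula of \cite{Kovacevic2026} follows from the word-level
comparison \eqref{eq:key} and a count of reduced words. The same two
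facts give a strong converse and determine the logarithm of the optimal
code size up to \(O(\log n)\). The sharpness of the Fuss--Catalan
threshold needs, in addition, only the law of large numbers and a union
bound. We have not revisited the other results of \cite{Kovacevic2026},
such as its relative-entropy criterion and its description of all laws
satisfying \eqref{eq:domination}, since neither theorem requires them.
The value of the capacity below the threshold is not determined by
these arguments.

\end{document}
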